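\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dft}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Leb}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Id}{Id}

\usepackage[colorlinks=true]{hyperref}

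\begin{document}

\title[Measure rigidity without entropy]{Thin families of toral endomorphisms and measure rigidity without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a form of Furstenberg's conjecture, with no entropy hypothesis, for thin infinite families of endomorphisms of $\T^d$ in every dimension.
Let $A_1,A_2,\dots$ be commuting expanding integer matrices with pairwise coprime determinants, such that every power of $A_1$ has irreducible characteristic polynomial.
We show that if $|\det A_u|\le\exp\exp(u^{1/50})$ for all large $u$, then Haar measure is the only atomless probability measure invariant under all of them.
On the circle the semigroup may have only $\exp(O((\log\log x)^{51}))$ elements up to $x$, whereas the theorem of Einsiedler and Fish requires a positive power of $x$.
We deduce that the orbit of a point of order $q$ equidistributes under $(\log\log q)^5$ of the generators.
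Finally, we exhibit families covered by the theorem whose Wasserstein derivatives at Haar measure have an infinite-dimensional common fixed space. For these, rigidity holds although its first-order version fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A non-singular integer matrix $A$ induces an endomorphism $\varphi_A$ of the torus $\T^d=\R^d/\Z^d$, which preserves the Haar measure $\Leb$.
When $A$ is expanding, that is, when all its eigenvalues have modulus greater than one, $\varphi_A$ has a great many other atomless invariant measures.
They are expected to disappear once invariance under a second, independent, commuting map is imposed.
The model statement is the conjecture, going back to Furstenberg \cite{Fu67}, that $\Leb$ is the only atomless probability measure on the circle invariant under $x\mapsto2x$ and $x\mapsto3x$.

In positive entropy this picture is well established, by Rudolph \cite{Ru} and Johnson \cite{Jo} on the circle, and by Katok and Spatzier \cite{KS}, Host \cite{Ho00} and Einsiedler and Lindenstrauss \cite{EL} on tori.
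In zero entropy the conjecture is open; see \cite{Hoc,BJ} for recent work around it.
There are entropy-free theorems for large non-commutative semigroups \cite{BFLM}, and for special commutative families with additive structure \cite{Hu,HLSX}.
The result closest to ours is that of Einsiedler and Fish \cite{EF}: on the circle, rigidity holds for every multiplicative semigroup with at least $x^\alpha$ elements up to $x$, for some $\alpha>0$ and all large $x$.
The semigroup generated by $2$ and $3$ has about $(\log x)^2$.

Kloeckner \cite{Kl} on the circle, and Finamore, Gomes and Rodrigues \cite{FGR} on $\T^d$, asked whether rigidity can be seen by linearising the pushforward action on Wasserstein space at $\Leb$.
They found that it cannot.
For commuting expanding matrices with coprime determinants, the derivatives have infinitely many independent common fixed vectors \cite[Theorem~4.1]{FGR}.
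This leaves the non-linear statement itself undecided.

We prove the non-linear statement in the setting of \cite{FGR}, with the pair of matrices replaced by an infinite but very sparse sequence.
Theorem~\ref{thm:main} concerns commuting expanding matrices $A_1,A_2,\dots$ with pairwise coprime determinants, where $A_1$ satisfies Host's irreducibility condition.
It says that if
\[
    |\det A_u|\le\exp\exp\big(u^{1/50}\big)\qquad\text{for all large }u,
\]
then every common invariant probability measure is a convex combination of $\Leb$ and a measure carried by the rational points.
Nothing is assumed about entropy or ergodicity.
On the circle, for instance, any set of primes with at least $(\log\log x)^{50}$ elements up to $x$, for all large $x$, is rigid.
The semigroup such a set generates can have as few as $\exp(O((\log\log x)^{51}))$ elements up to $x$.
Unlike \cite{EF}, we need coprimality, so neither theorem contains the other.
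We do not settle the conjecture for finitely many generators.

The proof does not pass through positive entropy.
We lift an invariant measure $\mu$ to a solenoid, where each generator supplies its own non-Archimedean direction in which a neighbourhood $U$ of a point $x$ can be shrunk.
The information $-\log\mu(U)$ is an almost submodular function of these directions, and at each scale one of two things happens.

If many directions carry information, then any prescribed number $k$ of them carry nearly independent information, and we find additive cubes $x+\sum_u\epsilon_u\xi_u$, $\epsilon\in\{0,1\}^k$, of typical points.
The average of a character over such a cube is a product of $k$ factors, which a non-concentration estimate keeps away from modulus one.
For large $k$ this is incompatible with a non-zero Fourier coefficient.
If few directions carry information, then $U$ can be shrunk in all the others at almost no cost.
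Proposition~\ref{prp:sparse} shows that this forces the information to be almost unchanged at the next scale.
The changes are summable over the scales, so a measure with a non-zero Fourier coefficient has little information, whereas a pigeonhole argument shows that it has a great deal.

Three ingredients have earlier models.
Averaging characters over translates by torsion points goes back to Host \cite{Ho95}.
The independence of different directions is a finite-scale analogue of the product structure of conditional measures in \cite{EK,Li06}.
The pigeonhole argument in Lemma~\ref{lem:lower} is adapted from \cite{EF}.

\medskip
\paragraph*{\textbf{Organisation of the paper}.}
Section~\ref{sec:setting} introduces the solenoid and the information function.
Section~\ref{sec:rigidity} proves rigidity on the solenoid.
Section~\ref{sec:torus} returns to $\T^d$, proves Theorem~\ref{thm:main}, and treats finite orbits and first-order deformations.
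Section~\ref{sec:conclusion} discusses what remains open.
Appendix~\ref{sec:partitions} proves a covering lemma, and Appendix~\ref{sec:quoted} states the results we quote.

\section{Information on the solenoid}
\label{sec:setting}

Throughout, $K$ is a number field of degree $d$, with ring of integers $\OO$ and norm $N$.
Let $S$ be its set of Archimedean places, $|\cdot|_v$ the usual modulus on $K_v$, and $d_v=[K_v:\R]$.
We write the ring of adeles as $\A=K_\infty\times\A_f$ and its elements as $z=(z_\infty,z_f)$, and put $\|z_\infty\|=\max_{v\in S}|z_v|_v$.
The closure of $\OO$ in $\A_f$ is $\Oh$.

The \emph{solenoid} is the compact group $X=\A/K$, with quotient map $\pi:\A\to X$.
It is a vector space over $K$, and $X/\pi(\Oh)$ is the torus $K_\infty/\OO$.
If $\chi$ is a non-trivial character of $X$, then every character is $x\mapsto\chi(yx)$ for a unique $y\in K$; see \cite[Chapter~IV]{We}.
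The set $\pi(\A_f)$ is the preimage of the torsion points of $K_\infty/\OO$.
A measure on $X$ is \emph{diffuse} if it gives no mass to $\pi(\A_f)$.

\begin{dft}\label{dft:admissible}
A sequence $(a_u)_{u\ge1}$ in $\OO$ is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $|a_u|_v>1$ for every $u$ and every $v\in S$;
\item\label{A2} the ideals $a_u\OO$ are pairwise coprime;
\item\label{A3} $\Q(a_1^n)=K$ for every $n\ge1$;
\item\label{A4} $\kappa_u\coloneqq\log|Na_u|\le\exp(u^{1/50})$ for all large $u$.
\end{enumerate}
\end{dft}

We fix an admissible sequence, and let $\Gamma^+$ and $\Gamma$ be the monoid and the group it generates.
By \ref{A1} and \ref{A2}, every $\gamma\in\Gamma$ is $a^t=\prod_ua_u^{t_u}$ for a unique finitely supported integer sequence $t$.
Put $h(\gamma)=(\log|\gamma|_v)_{v\in S}$.
For $\gamma\in\Gamma^+$ the coordinates of $h(\gamma)$ are non-negative, and their sum is at most $\log|N\gamma|$.
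The letter $C$ denotes constants which, unless we say otherwise, depend only on $K$ and on the sequence.

\subsection{Divisors and boxes}

A \emph{divisor} is a pair $D=(t,\rho)$, with $t$ a finitely supported integer sequence and $\rho\in\R^S$.
Divisors are added and ordered coordinatewise, and $\vee$, $\wedge$ denote the coordinatewise maximum and minimum.
We write $[a^t]$ for $(t,0)$, identify $\rho$ with $(0,\rho)$, and identify a real number with the corresponding constant vector in $\R^S$.
Set
\begin{gather*}
    B(D)=\big\{z\in\A:\ z_f\in a^t\Oh,\ |z_v|_v\le e^{-\rho_v}\text{ for }v\in S\big\},\qquad U(D)=\pi(B(D)),\\
    \deg D=\sum_ut_u\kappa_u+\sum_{v\in S}d_v\rho_v .
\end{gather*}
Each $U(D)$ is a compact symmetric neighbourhood of $0$, which shrinks as $D$ grows, and $U(D)+U(D)\subset U(D-1)$.
We call $D$ \emph{large} if $\deg D\ge10d$.

\begin{lem}\label{lem:boxes}
If $D$ is large, then $\pi$ is injective on $B(D-1)$.
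If $D\wedge D'$ is large, then $U(D)\cap U(D')=U(D\vee D')$.
\end{lem}

\begin{proof}
If $B(t,\rho)$ contains a non-zero $y\in K$, then $|Na^t|\le|Ny|\le e^{-\sum d_v\rho_v}$, so $\deg(t,\rho)\le0$.
The first claim follows, because differences of points of $B(D-1)$ lie in $B(D-2)$.
For the second, $\pi$ is injective on $B(D\wedge D')$, which contains $B(D)$ and $B(D')$, and $B(D)\cap B(D')=B(D\vee D')$ by \ref{A2}.
\end{proof}

\subsection{The information function}

Let $\mu$ be a $\Gamma$-invariant probability measure on $X$.
Its \emph{information} at $x$ is
\[
    I_x(D)=-\log\mu\big(x+U(D)\big).
\]
It is non-decreasing in $D$, and finite when $x$ lies in the support of $\mu$.
Since $\gamma B(D)=B(D+[\gamma]-h(\gamma))$, invariance gives
\begin{equation}\label{eq:equivariance}
    I_{\gamma x}\big(D+[\gamma]-h(\gamma)\big)=I_x(D),\qquad\gamma\in\Gamma .
\end{equation}

For a finite Borel partition $\PP$, let $\PP(x)$ be the atom containing $x$, and put $I_x(\PP)=-\log\mu(\PP(x))$.
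We say that $\PP$ is \emph{adapted} to $D$ if the difference of two points of an atom always lies in $U(D)$, and every translate of $U(D)$ meets at most $e^{6d}$ atoms.
The first condition alone gives $I_x(D)\le I_x(\PP)$.
The following lemma is proved in Appendix~\ref{sec:partitions}.

\begin{lem}\label{lem:adapted}
Let $D$ be large.
\begin{enumerate}
\item There is a partition adapted to $D$ such that every translate of $U(D)$ meets at most $e^{3d}$ atoms.
\item If $\PP$ is adapted to $D$ and $E>0$, then $\mu\{x:I_x(\PP)>I_x(D)+E\}\le e^{6d}e^{-E}$.
\end{enumerate}
\end{lem}

\begin{lem}[Approximate submodularity]\label{lem:submodular}
Let $\lambda,E>0$ and put $f_x=\min(I_x,\lambda)$.
If $D\wedge D'$ is large, then, outside a set of measure at most $Ce^{-E/3}$,
\begin{equation}\label{eq:submodular}
    f_x(D\vee D')+f_x(D\wedge D')\le f_x(D)+f_x(D')+E .
\end{equation}
\end{lem}

\begin{proof}
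Take partitions $\PP,\QQ,\QQ'$ as in Lemma~\ref{lem:adapted}(i) for $D\wedge D'$, $D$ and $D'$.
Replace $\QQ$ and $\QQ'$ by their common refinements with $\PP$; they remain adapted.
Then
\[
    \int e^{I_x(\QQ\vee\QQ')+I_x(\PP)-I_x(\QQ)-I_x(\QQ')}\,d\mu(x)
    \le\sum_{P\in\PP}\ \sum_{Q,Q'\subset P}\frac{\mu(Q)\mu(Q')}{\mu(P)}=1,
\]
null atoms being omitted.
So the exponent is at most $E/3$ outside a set of measure $e^{-E/3}$.
We have $I_x(D\wedge D')\le I_x(\PP)$, and $I_x(D\vee D')\le I_x(\QQ\vee\QQ')$ by Lemma~\ref{lem:boxes}.
Lemma~\ref{lem:adapted}(ii), applied to $\QQ$ and $\QQ'$ with $E/3$, now gives \eqref{eq:submodular} with $I_x$ in place of $f_x$.
This implies \eqref{eq:submodular} when $I_x(D)$ and $I_x(D')$ are both below $\lambda$.
If one of them is at least $\lambda$, then \eqref{eq:submodular} follows from monotonicity.
\end{proof}

\section{Rigidity on the solenoid}
\label{sec:rigidity}

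The aim of this section is the following statement.

\begin{thm}\label{thm:solenoid}
Let $\Gamma$ be generated by an admissible sequence.
The only diffuse $\Gamma$-invariant probability measure on $X$ is the Haar measure.
\end{thm}

\subsection{Non-concentration near torsion points}
\label{sec:nonconcentration}

For $x\in X$ and an integer $Q\ge1$ put
\[
    \|x\|=\min\{\|z_\infty\|:\ x=\pi(z),\ z_f\in\Oh\},\qquad
    \dep_Q(x)=-\log\min_{1\le q\le Q}\|qx\| ,
\]
where $q$ runs over the integers.
Thus $\|x\|$ is the distance to the origin in $K_\infty/\OO$.
The \emph{depth} $\dep_Q$ is continuous with values in $(-\infty,\infty]$, and $\pi(\A_f)=\bigcup_Q\{\dep_Q=\infty\}$.

We shall need an estimate for measures that are only approximately invariant.
For a probability measure $\nu$ on $X$, let $\eta_i(\nu)$ be the supremum of $|\nu(a_u^{-n}Y)-\nu(Y)|$ over all Borel sets $Y$, all $u\le i^4+1$, and all integers $n\ge0$ with $n\kappa_u\le i^{3/2}2^i$.

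\begin{prp}\label{prp:nonconcentration}
There is $i_0$ such that, for every probability measure $\nu$ on $X$, all $i_0\le i_1\le i_2$, and all $Q$ with $\log Q\le2^{i_1}/(16d)$,
\[
    \nu\big\{2^{i_1}\le\dep_Q<2^{i_2+1}\big\}\le Ci_1^{-1/3}+2\sum_{i=i_1}^{i_2}\eta_i(\nu).
\]
\end{prp}

\begin{proof}
Fix $i\ge i_1$, and put $s=2^i$, $L=\lfloor i^{4/3}\rfloor$ and $\eta=\eta_i(\nu)$.
It suffices to show that $\nu\{s\le\dep_Q<2s\}\le C/L+2\eta$.

For $2\le u\le i^4+1$ we have $\kappa_u\le s/4$ by \ref{A4}, so there is a power $c_u$ of $a_u$ with $s/4\le\log|Nc_u|\le s/2$.
Let $c_1$ be the least power of $a_1$ with $h(c_1)\ge3s$, so that $\log|Nc_1|\le Cs$.
For large $i$, the elements $c_u$ and $c_1^m$, $0\le m<L$, are among those in the definition of $\eta$.

Let $J(x)$ be the set of $u\in\{2,\dots,i^4+1\}$ for which there are $w\in\A$ and $1\le q\le Q$ with
\[
    x=\pi(w),\qquad e^{-3s}\le\|w_\infty\|\le e^{-s/2},\qquad qw_f\in c_u\Oh .
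\]
The adele $w$ depends only on $x$, and not on $u$ or $q$.
Indeed, if $(w',q')$ is another such pair, for any index, then $qq'(w-w')$ is an element of $\OO$ all of whose conjugates have modulus at most $2Q^2e^{-s/2}<1$.

Suppose that $s\le\dep_Q(x)<2s$.
Then $qx=\pi(z)$ with $q\le Q$, $z_f\in\Oh$ and $e^{-2s}<\|z_\infty\|\le e^{-s}$.
Taking $w=c_uz/q$ shows that $u\in J(c_ux)$ for every $u$.
Averaging over $u$,
\begin{equation}\label{eq:J.lower}
    \nu\{s\le\dep_Q<2s\}\le i^{-4}\int|J(x)|\,d\nu(x)+\eta .
\end{equation}

We claim that, for every $x$ and $0\le m<m'<L$,
\begin{equation}\label{eq:J.overlap}
    \big|J(c_1^mx)\cap J(c_1^{m'}x)\big|\le CL .
\end{equation}
Assume the intersection is not empty, and let $w,w'$ be the adeles attached to $c_1^mx$ and $c_1^{m'}x$.
Then $y=c_1^{m'-m}w-w'$ belongs to $K$.
It is non-zero, because $\|c_1^{m'-m}w_\infty\|\ge1>\|w'_\infty\|$, and its conjugates have modulus at most $e^{CLs}$.
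For each $u$ in the intersection there is an integer $1\le q_u\le Q^2$ with $q_uy\in c_u\OO$.
Fix one such index $u_0$ and put $y_0=q_{u_0}y\in\OO$.
Since $c_u$ divides $q_uy_0$, the ideal $c_u\OO+y_0\OO$ has norm at least $|Nc_u|Q^{-2d}\ge e^{s/8}$.
These ideals are pairwise coprime and divide $y_0$, while $0<|Ny_0|\le e^{CLs}$.
This proves \eqref{eq:J.overlap}.

It follows that $\sum_{m<L}|J(c_1^mx)|\le i^4+CL^3\le Ci^4$.
Integrating, we get $i^{-4}\int|J|\,d\nu\le C/L+\eta$, and \eqref{eq:J.lower} concludes.
\end{proof}

\begin{cor}\label{cor:limits}
Let $\nu_n\to\nu$ weakly$^\ast$, and let $(i_n)$ be integers with $\sum_{i\le i_n}\eta_i(\nu_n)\to0$.
Suppose that, for each $Q$ and all large $n$, we have $\dep_Q<2^{i_n+1}$ $\nu_n$-almost everywhere.
Then $\nu$ is diffuse.
\end{cor}

\begin{proof}
The set $\{\dep_Q>2^{i_1}\}$ is open, so by Proposition~\ref{prp:nonconcentration} its $\nu$-measure is at most $Ci_1^{-1/3}$ for all large $i_1$.
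\end{proof}

The scales we work with are
\[
    \tau_j=(j!)^5,\qquad\ell_j=j^9\tau_j .
\]
The next lemma says that a diffuse invariant measure has much information at scale $\ell_j$.

\begin{lem}\label{lem:lower}
If $\mu$ is diffuse and $\Gamma$-invariant, then $\mu\{x:I_x(\ell_j)<j^{44}\}\to0$ as $j\to\infty$.
\end{lem}

\begin{proof}
Write $\ell=\ell_j$, $\lambda=j^{44}$ and $Y=\{x:I_x(\ell)<\lambda\}$.
Take a maximal subset of $Y$ whose distinct points have differences outside $U(\ell-1)$.
The translates of $U(\ell)$ centred at these points are disjoint and have measure greater than $e^{-\lambda}$.
Hence $Y$ is covered by at most $e^\lambda$ translates of $U(\ell-1)$.

Let $F$ consist of the $4^\lambda$ products of subsets of $\{a_1,\dots,a_{2\lambda}\}$, and let $n(x)$ be the number of $\gamma\in F$ with $\gamma x\in Y$.
By invariance $\int n\,d\mu=4^\lambda\mu(Y)$, so
\[
    \mu(Y)\le(e/4)^\lambda+\mu\{n>e^\lambda\}.
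\]
If $n(x)>e^\lambda$, there are distinct $\gamma,\gamma'\in F$ with $(\gamma-\gamma')x\in U(\ell-2)$.
By \ref{A4}, $\sum_{u\le2\lambda}\kappa_u\le e^j$ for large $j$.
So the integer $q=|N(\gamma-\gamma')|$, and all conjugates of $q/(\gamma-\gamma')\in\OO$, have modulus at most $Q=\lceil(2\exp e^j)^d\rceil$.
Since $\log Q=o(\ell)$, we obtain $\dep_Q(x)\ge\ell/2$.
Apply Proposition~\ref{prp:nonconcentration} to $\mu$, with $\ell/4<2^{i_1}\le\ell/2$ and $i_2\to\infty$.
As $\mu$ is diffuse and invariant, it gives $\mu\{\dep_Q\ge\ell/2\}\le Ci_1^{-1/3}$, which tends to $0$.
\end{proof}

\subsection{Ergodic averages and additive cubes}
\label{sec:cubes}

For the rest of the section we assume, for a contradiction, that $\mu$ is diffuse and $\Gamma$-invariant and that $\int\chi\,d\mu\ne0$ for some non-trivial character $\chi$.
This character is trivial on $\pi(q\Oh)$ for some integer $q\ge1$.
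Replacing $\chi$ by $x\mapsto\chi(qx)$, and $\mu$ by its image under $x\mapsto x/q$, we may assume that $\chi$ is trivial on $\pi(\Oh)$.
From now on constants, and the meaning of `large $j$', may also depend on $\mu$ and $\chi$.

Let $F_j\subset\Gamma^+$ be the set of products $\prod_{u\le j^5}a_u^{t_u}$ with $0\le t_u<M_{u,j}$, where $M_{u,j}=\lceil j^2\tau_j/\kappa_u\rceil$.
Then
\begin{equation}\label{eq:F.size}
    \log|N\gamma|\le j^7\tau_j\qquad\text{for }\gamma\in F_j .
\end{equation}
The sets $F_j$ increase and form a F{\o}lner sequence in $\Gamma$.
Since $(M_{u,j-1}-1)/M_{u,j}\le j^{-5}$, they satisfy $|F_{j-1}^{-1}F_j|\le(1+j^{-5})^{j^5}|F_j|\le e|F_j|$.
By Theorem~\ref{thm:ergodic}, the averages
\[
    S_j(x)=\frac1{|F_j|}\sum_{\gamma\in F_j}\chi(\gamma x)
\]
converge almost everywhere to a function with integral $\int\chi\,d\mu$.
Hence there are $c>0$, a complex number $\theta$ of modulus one, and $j_1$, such that
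\[
    G=\big\{x:\ \operatorname{Re}\big(\theta S_j(x)\big)\ge c\ \text{ for all }j\ge j_1\big\}
\]
has positive measure.

At scale $j$ we use a second group of generators, disjoint from those occurring in $F_j$.
Put $\UU_j=\{j^{17}+1,\dots,2j^{17}\}$.
For large $j$ and $u\in\UU_j$, condition \ref{A4} gives $\kappa_u\le\tau_j$.
So we may fix a power $b_u=b_{u,j}$ of $a_u$ with
\[
    \tau_j\le\log|Nb_u|\le2\tau_j .
\]
For $W\subset\UU_j$ write $[W]=\sum_{u\in W}[b_u]$.
A \emph{defect at scale $j$} is a point $\xi=\pi(0,\zeta)$ with $\zeta\in b_u^{-1}\Oh\setminus\Oh$ for some $u\in\UU_j$.

\begin{lem}\label{lem:defects}
For every $\varepsilon>0$ there is $\eta>0$ such that, for all large $j$ and every defect $\xi$ at scale $j$, at most $\varepsilon|F_j|$ elements $\gamma\in F_j$ satisfy $|\chi(\gamma\xi)-1|<\eta$.
\end{lem}

\begin{proof}
Suppose not.
Then there are defects $\xi_j$, along a sequence of scales $j\to\infty$, such that the measures $\nu_j=|F_j|^{-1}\sum_{\gamma\in F_j}\delta_{\gamma\xi_j}$ converge to a measure $\nu$ with $\nu(\ker\chi)\ge\varepsilon$.
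This limit is $\Gamma$-invariant.

We first show that $\nu$ is diffuse.
Write $\xi_j=\pi(0,\zeta)$ with $\zeta\in b_u^{-1}\Oh\setminus\Oh$, and fix $Q$.
By \ref{A2}, for large $j$ the element $b_u$ is coprime to every $q\le Q$ and every $\gamma\in F_j$, so $q\gamma\zeta\notin\Oh$.
If $q\gamma\xi_j=\pi(z)$ with $z_f\in\Oh$, then $z-(0,q\gamma\zeta)$ is a non-zero element of $b_u^{-1}\OO$.
Taking its norm gives $\|z_\infty\|^d\ge e^{-2\tau_j}$.
Thus $\dep_Q\le2\tau_j$ on the support of $\nu_j$.
Put $i_j=\lfloor\log_2(2\tau_j)\rfloor\le Cj\log j$.
For $i\le i_j$ we have $i^4+1\le j^5$, and so $\eta_i(\nu_j)\le i^{3/2}2^i/(j^2\tau_j)$.
The sum of these bounds is at most $Ci_j^{3/2}j^{-2}$, which tends to $0$.
Corollary~\ref{cor:limits} shows that $\nu$ is diffuse.

By Theorem~\ref{thm:recurrence} there is $n\ge1$ such that the set of $x$ with $\chi(a_1^{mn}x)=1$ for $0\le m<d$ has positive $\nu$-measure.
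By \ref{A3}, these $d$ powers of $a_1$ generate a subgroup $\Lambda\subset K$ of rank $d$.
The $y\in K$ for which $x\mapsto\chi(yx)$ is trivial on $\pi(\Oh)$ form the dual of a torus, hence a finitely generated group.
So some integer $q\ge1$ multiplies all of them into $\Lambda$.
Every $x$ in the above set therefore satisfies $qx\in\pi(\Oh)$.
This contradicts the diffuseness of $\nu$.
\end{proof}

\begin{prp}[Absence of cubes]\label{prp:cubes}
There is $k\ge2$ with the following property.
For all large $j$, there are no defects $\xi_1,\dots,\xi_k$ at scale $j$ and points $x^\epsilon\in G$, $\epsilon\in\{0,1\}^k$, with
\[
    x^\epsilon\in x^0+\epsilon_1\xi_1+\dots+\epsilon_k\xi_k+U(\ell_j)\qquad\text{for every }\epsilon .
\]
\end{prp}

\begin{proof}
Take $\eta\in(0,1)$ from Lemma~\ref{lem:defects} with $\varepsilon=c/8$, and choose $k\ge2$ with $(1-\eta^2/4)^{k/4}\le c/4$.
Suppose that such a configuration exists.
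By \eqref{eq:F.size}, $\gamma U(\ell_j)\subset U(\ell_j-j^7\tau_j)$ for $\gamma\in F_j$, and on this set $\chi$ tends uniformly to $1$ as $j\to\infty$.
Averaging over $\epsilon$ gives
\[
    c\le\Big|2^{-k}\sum_\epsilon S_j(x^\epsilon)\Big|
    \le\frac1{|F_j|}\sum_{\gamma\in F_j}\prod_{m=1}^k\frac{|1+\chi(\gamma\xi_m)|}2+o(1).
\]
By Markov's inequality, for all but $(c/4)|F_j|$ elements $\gamma$, at least half of the indices $m$ satisfy $|\chi(\gamma\xi_m)-1|\ge\eta$.
For these $\gamma$ the product is at most $(1-\eta^2/4)^{k/4}$.
Hence $c\le c/2+o(1)$, which fails for large $j$.
\end{proof}

We fix this $k$ and put $\delta=2^{-k}/(8k)$.
The absence of cubes means that, on $G$, the information cannot be nearly additive in $k$ directions.

\begin{cor}\label{cor:additive}
Let $j$ be large, $\rho\ge\ell_j$ and $\beta>0$.
Let $W\subset\UU_j$ have $k$ elements, and put $D=\rho-[W]$.
The set of $x\in G$ satisfying
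\begin{equation}\label{eq:additive}
\begin{aligned}
    I_x(D+[b_u])-I_x(D)&\le\beta\qquad\text{for all }u\in W,\\
    I_x(\rho)-I_x(D)&\ge(1-6\delta)k\beta
\end{aligned}
\end{equation}
has measure at most $Ce^{-\delta\beta}$.
\end{cor}

\begin{proof}
The divisor $D$ is large; let $\PP$ be adapted to it.
Choose a point $x_P$ in each atom $P$, and for $x\in P$ write $x=x_P+\pi(z(x))$ with $z(x)\in B(D)$.
By Lemma~\ref{lem:boxes}, $z(x)$ is unique, and $z(x)-z(x')\in B(D)$ for $x,x'\in P$.
The class of $z(x)_f$ modulo $\Oh$ lies in
\[
    \Big(\prod_{u\in W}b_u\Big)^{-1}\Oh/\Oh=\bigoplus_{u\in W}b_u^{-1}\Oh/\Oh ,
\]
and we call its components $y_u(x)$.
Let $\PP_u$ be the refinement of $\PP$ by the value of $y_u$, and let $\PP_W$ be the common refinement of the $\PP_u$.

Differences within an atom of $\PP_u$ lie in $U(D+[b_u])$, and differences within an atom of $\PP_W$ lie in $U(\rho)$.
By the injectivity in Lemma~\ref{lem:boxes}, $y_u$ is constant on the intersection of $P$ with any translate of $U(D+[b_u])$.
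Thus $\PP_u$ is adapted to $D+[b_u]$.
By Lemma~\ref{lem:adapted}(ii), outside a set of measure $Ce^{-\delta\beta}$, the inequalities \eqref{eq:additive} imply
\[
    I_x(\PP_u)-I_x(\PP)\le(1+\delta)\beta\quad(u\in W),\qquad
    I_x(\PP_W)-I_x(\PP)\ge(1-7\delta)k\beta .
\]
Let $Y$ be the set of $x\in G$ satisfying these last inequalities, and fix an atom $P$ of positive measure.

On $Y\cap P$, each $y_u$ takes at most $n=e^{(1+\delta)\beta}$ values.
The set of values of $(y_u)_{u\in W}$ on $Y\cap P$ contains no product $\prod_u\{y_u^0,y_u^1\}$ with $y_u^0\ne y_u^1$ for all $u$.
Indeed, points of $Y\cap P$ realising such a product would contradict Proposition~\ref{prp:cubes}, the defects being given by representatives of $y_u^1-y_u^0$.
By Theorem~\ref{thm:box}, $Y\cap P$ meets at most $Cn^{k-2^{1-k}}$ atoms of $\PP_W$.
Each of them has measure at most $e^{-(1-7\delta)k\beta}\mu(P)$, so
\[
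    \mu(Y\cap P)\le Ce^{(8k\delta-2^{1-k})\beta}\mu(P)\le Ce^{-\delta\beta}\mu(P).
\]
Summing over $P$ concludes.
\end{proof}

\subsection{The sparse and dense alternatives}
\label{sec:alternatives}

In this subsection $j$ is large and $\lambda\ge j^{44}$.
All estimates are uniform in $\lambda$.
We write $\tau=\tau_j$, $\ell=\ell_j$, $\UU=\UU_j$, and
\[
    r=|\UU|=j^{17},\qquad E=9r,\qquad\Theta=\lambda j^{-20},
\]
so that $E\le9j^{-7}\Theta$.
As before $f_x=\min(I_x,\lambda)$.
The information carried by the direction $u\in\UU$ is
\[
    g_u(x,D)=f_x(D+[b_u])-f_x(D).
\]

\begin{dft}
A direction $u\in\UU$ is \emph{active} at $(x,D)$ if $g_u(x,D)\ge\Theta$.
The pair $(x,D)$ is \emph{sparse} if at most $r/(2j^2)$ directions are active, and \emph{dense} otherwise.
\end{dft}

Let $\omega$ be the least power of $a_1$ with $h(\omega)\ge2\ell_{j+1}$, and put $H=h(\omega)$.
Then $\deg[\omega]=\deg H\le Cj^{14}\tau$.
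Given $\rho\in[\ell,2\ell]^S$, consider the divisors
\[
    \rho+mH-m'[\omega]+\sum_{u\in\UU}t_u[b_u],\qquad0\le m,m'\le j^2,\quad t_u\in\{-1,0,1\}.
\]
We call $x$ \emph{regular} for $\rho$ if \eqref{eq:submodular} holds for every pair $D,D'$ in this family such that $D\wedge D'$ is large.
There are at most $(j^2+1)^49^r$ pairs.
By Lemma~\ref{lem:submodular}, the irregular points therefore have measure at most $e^{-r/2}$.

The first alternative is that a sparse point gains almost no information at the next scale.
Its proof does not use the character $\chi$.

\begin{prp}\label{prp:sparse}
For every $\rho\in[\ell,2\ell]^S$,
\[
    \int_{\{x:\ (x,\rho)\text{ sparse}\}}\big(f_x(\rho+H)-f_x(\rho)\big)\,d\mu(x)\le3\lambda j^{-2}.
\]
\end{prp}

\begin{proof}
For $0\le m<j^2$ put $D_m=\rho+mH-m[\omega]$.
Let $\Delta_m(x)$ equal $f_x(D_m+H)-f_x(D_m)$ if $(x,D_m)$ is sparse, and $0$ otherwise.
By \eqref{eq:equivariance}, $\Delta_m(x)=\Delta_0(\omega^mx)$, so all the $\Delta_m$ have the same integral.
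The irregular points contribute at most $j^2\lambda e^{-r/2}\le\lambda$ to the integral of $\sum_m\Delta_m$.
It is thus enough to prove that
\begin{equation}\label{eq:line}
    \sum_{m<j^2}\Delta_m(x)\le2\lambda\qquad\text{for every regular }x .
\end{equation}

Fix a regular $x$.
Let $W$ be the set of directions that are inactive at every sparse $(x,D_m)$, so that $|W|\ge r/2$.
If $(x,D_m)$ is sparse, then adding the directions of $W$ one at a time and using \eqref{eq:submodular} gives
\begin{equation}\label{eq:flat}
    f_x(D_m+[W])\le f_x(D_m)+r(\Theta+E).
\end{equation}

We compare these divisors with the increasing chain
\[
    R_m=\rho+mH-j^2[\omega]+[W],\qquad0\le m\le j^2 .
\]
Each $R_m$ is large, because $\deg[W]\ge j^{17}\tau/2$ exceeds $j^2\deg[\omega]\le Cj^{16}\tau$.
For $m<j^2$ we have
\[
    R_{m+1}\wedge(D_m+[W])=R_m,\qquad R_{m+1}\vee(D_m+[W])=D_m+H+[W].
\]
If $(x,D_m)$ is sparse, then monotonicity, \eqref{eq:flat} and \eqref{eq:submodular} yield
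\begin{align*}
    \Delta_m(x)&\le f_x(D_m+H+[W])-f_x(D_m+[W])+r(\Theta+E)\\
    &\le f_x(R_{m+1})-f_x(R_m)+E+r(\Theta+E).
\end{align*}
The last bound is non-negative, so it holds for the other $m$ as well.
The differences $f_x(R_{m+1})-f_x(R_m)$ sum to at most $\lambda$, and the remaining terms sum to at most $3j^2r\Theta=3\lambda/j$.
This proves \eqref{eq:line}.
\end{proof}

The second alternative is that a dense point almost never lies in $G$.

\begin{prp}\label{prp:dense}
Let $x$ have law $\mu$, and let $\rho$ be independent of $x$ and uniform in $[\ell,2\ell]^S$.
The probability that $x\in G$ and $(x,\rho)$ is dense is at most $Cj^{-2}$.
\end{prp}

\begin{proof}
Let $V$ be a uniformly random subset of $\UU$ with $j^3$ elements, independent of $(x,\rho)$, and put $D=\rho-[V]$.
We discard three unlikely events, and then apply Corollary~\ref{cor:additive}.

We shall use the following observation.
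Let $V'\subset\UU$ be a fixed set with at most $j^3$ elements, and let $\gamma=\prod_{u\in V'}b_u$.
By \eqref{eq:equivariance}, $g_u(x,\rho-[V'])=g_u(\gamma x,\rho-h(\gamma))$ for all $u$.
The laws of $(\gamma x,\rho-h(\gamma))$ and $(x,\rho)$ differ in total variation by at most $2j^3\tau/\ell=2j^{-6}$.
Hence
\begin{equation}\label{eq:shift}
    \big(g_u(x,\rho-[V'])\big)_{u\in\UU}\ \text{ and }\ \big(g_u(x,\rho)\big)_{u\in\UU}
    \ \text{ have laws within }2j^{-6}.
\end{equation}

\medskip
\noindent Step 1: regularity.\\
We discard the event that $x$ is irregular for $\rho$.
By \eqref{eq:submodular}, we then have
\begin{equation}\label{eq:diminishing}
    g_u(x,\rho-[W_1])\le g_u(x,\rho-[W_2])+E
\end{equation}
whenever $W_1\subset W_2\subset V$ and either $u\in W_1$ or $u\notin V$.

\medskip
\noindent Step 2: many directions of $V$ carry information.\\
Let $Z=\{u\in\UU:g_u(x,D)\ge\Theta/2\}$.
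If $(x,\rho)$ is dense, then \eqref{eq:diminishing} with $W_1=\emptyset$ and $W_2=V$ gives $|Z|\ge r/(2j^2)-j^3\ge r/(4j^2)$.
We discard the event that
\[
    |Z|\ge r/(4j^2)\qquad\text{and}\qquad|Z\cap V|<j/8 .
\]
If $Z$ were defined at $\rho$ instead of $D$, it would be independent of $V$.
The event would then have probability at most $e^{-j/32}$, by the Chernoff bound for sampling without replacement \cite{Hoe}.
Applying \eqref{eq:shift} for each value of $V$, its true probability is at most $e^{-j/32}+2j^{-6}$.

\medskip
\noindent Step 3: these directions hardly interact.\\
Put $\psi(y)=\log(1+y/\Theta)$, which maps $[0,\lambda]$ into $[0,21\log j]$.
Condition on $V$, and for $u\in V$ set
\[
    Y_u=\psi\big(g_u(x,D)\big)-\psi\big(g_u(x,\rho-[b_u])\big).
\]
By \eqref{eq:shift}, the mean of $Y_u$ is at most $Cj^{-6}\log j$.
By \eqref{eq:diminishing}, $Y_u\ge-E/\Theta\ge-9j^{-7}$ when $x$ is regular.
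So the mean of $\max(Y_u,0)$ is also at most $Cj^{-6}\log j$.
By Markov's inequality, the event that $Y_u>\delta$ for some $u\in V$ has probability at most $Cj^{-3}\log j$, and we discard it.
For $u\in Z\cap V$ we now have
\begin{equation}\label{eq:stable}
    g_u(x,\rho-[b_u])\ge g_u(x,D)-\delta\big(\Theta+g_u(x,D)\big)\ge(1-3\delta)\,g_u(x,D).
\end{equation}

\medskip
\noindent Step 4: near additivity.\\
Suppose that $(x,\rho)$ is dense and that none of the discarded events occurs.
Then $|Z\cap V|\ge j/8$.
The interval $[\Theta/2,\lambda]$ is covered by at most $C\log j$ intervals $[y,(1+\delta)y]$, where $y=(1+\delta)^n\Theta/2$ and $n\ge0$.
So there are such a $y$, and a set $W\subset Z\cap V$ with $k$ elements, for which $g_u(x,D)\in[y,(1+\delta)y]$ for all $u\in W$.
Put $\beta=(1+2\delta)y$, and note that $E\le\delta y$.
By \eqref{eq:diminishing},
\[
    g_u(x,\rho-[W])\le\beta\qquad(u\in W).
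\]
Adding the directions of $W$ one at a time, \eqref{eq:diminishing} and \eqref{eq:stable} give
\[
    f_x(\rho)-f_x(\rho-[W])\ge k\big((1-3\delta)y-E\big)\ge(1-6\delta)k\beta .
\]

It remains to remove the truncation.
For $u'\in W$ we have $g_{u'}(x,\rho-[b_{u'}])>0$, so $I_x(\rho-[b_{u'}])<\lambda$.
Since $k\ge2$, each of the divisors $\rho-[W]$ and $\rho-[W]+[b_u]$, $u\in W$, lies below some $\rho-[b_{u'}]$, and so $f_x=I_x$ there.
Also $I_x(\rho)\ge f_x(\rho)$.
Thus $x$ satisfies \eqref{eq:additive}.

Given $\rho$ and $V$, there are at most $Cj^{3k}\log j$ choices of $(W,y)$, and $\beta\ge\Theta/2\ge j^{24}/2$.
By Corollary~\ref{cor:additive}, the probability that some $x\in G$ arises in this way is at most $Cj^{3k}(\log j)\exp(-\delta j^{24}/2)$.
Adding the probabilities of the discarded events proves the proposition.
\end{proof}

\subsection{Summing over the scales}

\begin{proof}[Proof of Theorem~\ref{thm:solenoid}]
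We keep the assumption of Section~\ref{sec:cubes}, under which $\mu(G)>0$.
Fix a large $j_0$, let $J>j_0$, and put $\lambda=J^{44}$ and $f_x=\min(I_x,\lambda)$.
Let $x$ have law $\mu$, and let $\rho_j$ be uniform in $[\ell_j,2\ell_j]^S$ for $j_0\le j\le J$, all of these being independent.
For $j_0\le j<J$ we have $\rho_{j+1}\le\rho_j+H$, with $H$ as defined at scale $j$.
Using Proposition~\ref{prp:sparse} when $(x,\rho_j)$ is sparse, and Proposition~\ref{prp:dense} when it is dense,
\[
    \mathbb E\Big[\mathbf 1_G(x)\big(f_x(\rho_{j+1})-f_x(\rho_j)\big)\Big]\le C\lambda j^{-2}.
\]
Summing over $j$ and dividing by $\lambda$, we obtain
\[
    \mu(G)\le\frac C{j_0}+\mu\big\{x:I_x(\ell_J)<\lambda\big\}+\int\min\Big(\frac{I_x(2\ell_{j_0})}\lambda,1\Big)\,d\mu(x).
\]
As $J\to\infty$, the second term tends to $0$ by Lemma~\ref{lem:lower}, and the third by dominated convergence.
Hence $\mu(G)\le C/j_0$ for every large $j_0$, which is a contradiction.
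So every non-trivial character has integral zero, and $\mu$ is the Haar measure.
\end{proof}

\section{Linear endomorphisms of \texorpdfstring{$\T^d$}{Td}}
\label{sec:torus}

We now transfer Theorem~\ref{thm:solenoid} to the torus.

\begin{thm}\label{thm:main}
Let $A_1,A_2,\ldots\in\mathrm M_d(\Z)$ be commuting expanding matrices with pairwise coprime determinants.
Suppose that the characteristic polynomial of $A_1^n$ is irreducible over $\Q$ for every $n\ge1$, and that
\[
    |\det A_u|\le\exp\exp\big(u^{1/50}\big)\qquad\text{for all large }u .
\]
Then every Borel probability measure on $\T^d$ invariant under all the $\varphi_{A_u}$ is a convex combination of $\Leb$ and a measure carried by $\Q^d/\Z^d$.
In particular, $\Leb$ is the only atomless one.
\end{thm}

For $d=1$ the irreducibility condition is automatic.
Examples in every dimension are given in Section~\ref{sec:first.order}.

\begin{proof}
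The algebra $K=\Q[A_1]$ is a field of degree $d$, and it is its own centraliser in $\mathrm M_d(\Q)$.
So each $A_u$ is an algebraic integer $a_u\in K$.
The conjugates of $a_u$ are the eigenvalues of $A_u$, and $Na_u=\det A_u$.
The hypotheses therefore make $(a_u)$ admissible.

Identify $\Q^d$ with $K$, as a $K$-vector space, in such a way that $\Z^d$ becomes a lattice $\Lambda\subset\OO$.
Let $\widehat\Lambda$ be its closure in $\A_f$.
Then $\T^d=K_\infty/\Lambda=X/\pi(\widehat\Lambda)$.
The projection $X\to\T^d$ intertwines $a_u$ with $\varphi_{A_u}$, and the preimage of $\Q^d/\Z^d$ is $\pi(\A_f)$.

Let $\mu_0$ be an invariant probability measure on $\T^d$.
The set $\Q^d/\Z^d$ is its own preimage under each $\varphi_{A_u}$, so the restriction of $\mu_0$ to its complement is invariant.
We may thus assume that $\mu_0(\Q^d/\Z^d)=0$.
The probability measures on $X$ projecting to $\mu_0$ form a non-empty compact convex set, on which the $a_u$ act by commuting continuous affine maps.
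The Markov--Kakutani theorem gives a common fixed point $\mu$.
It is diffuse, and it is $\Gamma$-invariant because each $a_u$ is invertible on $X$.
By Theorem~\ref{thm:solenoid} it is the Haar measure, and so $\mu_0=\Leb$.
\end{proof}

\subsection{Equidistribution of finite orbits}

Proposition~\ref{prp:nonconcentration} uses only $i^4+1$ generators at depth $2^i$.
This gives a consequence involving finitely many generators at a time.

\begin{cor}\label{cor:orbits}
Let $(A_u)$ be as in Theorem~\ref{thm:main}, and let $\xi_n\in\T^d$ have finite order $q_n\to\infty$.
Suppose that $q_n$ is coprime to $\det A_u$ for all $u\le(\log\log q_n)^5$.
Then the uniform measure on the orbit of $\xi_n$ under the semigroup generated by these $A_u$ converges weakly$^\ast$ to $\Leb$.
\end{cor}

\begin{proof}
These matrices permute the points of order $q_n$, so they preserve the uniform measure on the orbit.
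As above, lift it to a measure $\nu_n$ on $X$ invariant under the corresponding $a_u$.
Every weak$^\ast$ limit point of $(\nu_n)$ is $\Gamma$-invariant.

Fix $Q$.
Since $\Lambda$ has finite index in $\OO$, for large $n$ and $\nu_n$-almost every $x$ the points $qx$, $q\le Q$, project to non-zero points of $K_\infty/\OO$ annihilated by $q_n$.
Hence $\|qx\|\ge1/q_n$, that is, $\dep_Q(x)\le\log q_n$.
Put $i_n=\lfloor\log_2\log q_n\rfloor$.
For large $n$ we have $i_n^4+1\le(\log\log q_n)^5$, so $\eta_i(\nu_n)=0$ for $i\le i_n$.
By Corollary~\ref{cor:limits} every limit point is diffuse, and Theorem~\ref{thm:solenoid} concludes.
\end{proof}

For $d=1$, let $H_q$ be the subgroup of $(\Z/q\Z)^\times$ generated by the $A_u$ with $u\le(\log\log q)^5$, where $q$ is coprime to them.
The corollary says that
\[
    \max_{(b,q)=1}\Big|\sum_{h\in H_q}e^{2\pi ibh/q}\Big|=o(|H_q|)\qquad(q\to\infty).
\]
Bourgain's estimates \cite{Bo} give a power saving for general subgroups, under a polynomial lower bound on their size.
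Our statement has no rate and concerns special generators, but it assumes nothing about $|H_q|$.

\subsection{Rigid families that are flexible to first order}
\label{sec:first.order}

\begin{exm}\label{exm:family}
For every $d$ there is an expanding matrix $A_1\in\mathrm M_d(\Z)$ all of whose powers have irreducible characteristic polynomial \cite[Lemma~B.4]{FGR}.
Choose primes $p_2<p_3<\cdots$ not dividing $\det A_1$, with $p_u^d\le\exp\exp(u^{1/50})$ for large $u$, and omitting infinitely many primes.
Put $A_u=p_u\Id$ for $u\ge2$.
This family satisfies the hypotheses of Theorem~\ref{thm:main}.
\end{exm}

By \cite[Propositions~4.2 and~4.3]{FGR}, the Wasserstein tangent space at $\Leb$ is identified with the space of sequences $(\beta_m)_{m\in\Z^d\setminus\{0\}}$ such that $\beta_{-m}=\overline{\beta_m}$ and $\sum|\beta_m|^2|m|^{-2}<\infty$.
In these coordinates the derivative of $(\varphi_A)_\ast$ sends $(\beta_m)$ to $(\beta_{A^\top m})$.
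Let $E_A$ be its fixed space.
The following extends the construction of \cite[Section~4.2]{FGR} from pairs to our families.

\begin{prp}
For the family of Example~\ref{exm:family}, the space $\bigcap_uE_{A_u}$ is infinite dimensional, although $\Leb$ is the only atomless common invariant measure.
\end{prp}

\begin{proof}
Let $e$ be a standard basis vector outside $A_1^\top\Z^d$, and let $q$ be a prime dividing none of the determinants.
Let $O_q$ be the orbit of $\{\pm qe\}$ under the monoid generated by the $A_u^\top$.
An element of this monoid not involving $A_u^\top$ acts bijectively on $\Z^d/A_u^\top\Z^d$, and $qe\notin A_u^\top\Z^d$.
It follows that, for $m\in\Z^d$, we have $A_u^\top m\in O_q$ if and only if $m\in O_q$.

The elements of $O_q$ have the form $\pm sq(A_1^\top)^ne$ with integers $s\ge1$ and $n\ge0$.
As $A_1$ is expanding, $\sum_{m\in O_q}|m|^{-2}<\infty$.
So the indicator function of $O_q$ defines a non-zero vector of $\bigcap_uE_{A_u}$.
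Among the primes dividing none of the determinants, only $q$ divides a vector of $O_q$.
Hence the sets $O_q$ are pairwise disjoint, and these vectors are linearly independent.
The last assertion is Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Theorem~\ref{thm:main} gives, in every dimension, commutative semigroups only slightly larger than finitely generated ones for which measure rigidity holds with no entropy hypothesis.
Section~\ref{sec:first.order} shows that the tangent space at $\Leb$ need not detect this.
We close with the limits of the argument.

\medskip
\paragraph*{\textbf{The growth condition}.}
We have not tried to optimise the exponent $1/50$.
Some growth condition is, however, built into the proof.
Propositions~\ref{prp:nonconcentration} and~\ref{prp:sparse} lose, at each scale, a negative power of the number of generators used at that scale, and these losses must be summable.
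For a finitely generated semigroup they are not, so the argument does not reach Furstenberg's conjecture itself.

\medskip
\paragraph*{\textbf{Coprimality}.}
Condition \ref{A2} provides many independent directions whose total degree is far larger than that of any one of them.
This is what makes the divisors $R_m$ in Proposition~\ref{prp:sparse} large.
Multiplicative independence alone does not provide such directions.

\begin{qst}
Is $\Leb$ the only atomless probability measure on the circle invariant under a given multiplicative semigroup of infinite rank?
Is this so at least when, for a suitable constant $C$, the semigroup has $\exp((\log\log x)^C)$ elements up to $x$ for all large $x$?
\end{qst}

\appendix

\section{Adapted partitions}
\label{sec:partitions}

\begin{proof}[Proof of Lemma~\ref{lem:adapted}]
(i) Let $Z\subset X$ be a maximal set whose distinct points have differences outside $U(D+1)$.
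The sets $z+U(D+2)$, $z\in Z$, are disjoint, so $Z$ is finite.
The sets $z+U(D+1)$ cover $X$, so there is a Borel partition with one atom $P_z\subset z+U(D+1)$ for each $z$, empty atoms being ignored.
Differences within $P_z$ lie in $U(D)$.

If $P_z$ meets $x+U(D)$, then $z+U(D+2)\subset x+U(D-1)$, because $1+e^{-1}+e^{-2}<e$.
By Lemma~\ref{lem:boxes}, the Haar measure of $U(D-1)$ is $e^{3d}$ times that of $U(D+2)$.
So there are at most $e^{3d}$ such $z$.

(ii) By Fubini's theorem and the symmetry of $U(D)$,
\[
    \int\frac{\mu(x+U(D))}{\mu(\PP(x))}\,d\mu(x)
    =\int\!\!\int_{y+U(D)}\frac{d\mu(x)}{\mu(\PP(x))}\,d\mu(y)\le e^{6d},
\]
since each atom meeting $y+U(D)$ contributes at most $1$ to the inner integral.
Markov's inequality concludes.
\end{proof}

\section{Quoted results}
\label{sec:quoted}

\begin{thm}[Lindenstrauss \cite{Li01}]\label{thm:ergodic}
Let a countable amenable group act on a probability space by measure-preserving maps.
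Let $(F_j)$ be a F{\o}lner sequence with $|\bigcup_{i<j}F_i^{-1}F_j|\le C|F_j|$ for some $C$ and all $j$.
For every integrable $\phi$, the averages $|F_j|^{-1}\sum_{\gamma\in F_j}\phi(\gamma x)$ converge almost everywhere to the conditional expectation of $\phi$ on the invariant $\sigma$-algebra.
\end{thm}

\begin{thm}[Furstenberg \cite{Fu77}]\label{thm:recurrence}
Let $T$ be an invertible transformation preserving a probability measure $\nu$.
If $\nu(Y)>0$ and $d\ge1$, there is $n\ge1$ with $\nu\big(\bigcap_{m=0}^{d-1}T^{-mn}Y\big)>0$.
\end{thm}

\begin{thm}[Erd\H{o}s \cite{Er}]\label{thm:box}
For every $k\ge2$ there is $C_k$ with the following property.
If $Y_1,\dots,Y_k$ have at most $n$ elements each, then every subset of $Y_1\times\dots\times Y_k$ with more than $C_kn^{k-2^{1-k}}$ elements contains a product $\prod_m\{y_m^0,y_m^1\}$ with $y_m^0\ne y_m^1$ for all $m$.
\end{thm}

\end{document}
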